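\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}[1]{\mathbf{E}\!\left[#1\right]}
\newcommand{\Prob}[1]{\mathbf{P}\!\left[#1\right]}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}

\begin{document}

\title{Longest common subsequences for large alphabets:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be the length of a longest common subsequence of two independent
uniformly random words of length $n$ over $k$ letters.
Kiwi, Loebl and Matou\v{s}ek proved that $L$ is exponentially concentrated
around $2n/\sqrt k$ when $k$ and $n/\sqrt k$ are large.
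We give a short proof of their theorem from a one-bit switching argument and
textbook inequalities for coin tossing.
No result on increasing subsequences is used.
The proof also shows that $\Ex{L}\le 2n/\sqrt k-n/k$ for all $n$ and $k$.
\end{abstract}

\section{Introduction}\label{s:intro}

A common subsequence of two words $\mu$ and $\nu$ is a word that can be
obtained from each of them by deleting letters.
The largest length $L(\mu,\nu)$ of such a word is a standard measure of
similarity for texts and for biological sequences.
To interpret it, one needs to know its typical value for unrelated words.
Chv\'atal and Sankoff~\cite{cs75} showed that for independent uniformly random
words of length $n$ over $k$ letters, $\Ex{L(\mu,\nu)}/n$ has a limit
$\gamma_k$.
Sankoff and Mainville~\cite{sm83} conjectured that
\[
\lim_{k\to\infty}\gamma_k\sqrt k=2 .
\]
Kiwi, Loebl and Matou\v{s}ek~\cite{klm05} proved this, in the stronger form
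stated below as Theorem~\ref{t:main}.

Their proof, the only earlier one we know, takes the constant $2$ from Ulam's
problem: the longest increasing subsequence of a random permutation of $N$
elements has length about $2\sqrt N$~\cite{ls77,vk77}.
They transfer this fact to short words using tail estimates of Baik, Deift and
Johansson~\cite{bdj99} (weaker ones would do) and Talagrand's inequality.
The hardest step is the upper bound for long words.
There a common subsequence is partitioned into blocks, the partitions are
classified into types, and a probability estimate for each type is played
against the number of types.

In this paper we give a proof that needs none of these ingredients.
We place random unit charges on the positions of $\mu$ and maximize, over all
prefixes of $\mu$, the length of a longest common subsequence with $\nu$ minus
the charge of the prefix.
By switching a single charge on and off, we compute the expected number of
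positions at which a new letter of $\nu$ could raise this maximum.
Repeated letters in $\mu$ can only lower the chance of hitting such a position,
so the upper bound follows at once, for words of any length.
If $\mu$ has no repeated letters, the computation is exact, and this leads to
the lower bound.

\medskip
Several ideas come from earlier work.
The charges play the role of the sources in the stationary Hammersley process;
see Aldous and Diaconis~\cite{ad95} and Cator and Groeneboom~\cite{cg05}.
Closest to us are the discrete and semi-discrete versions of that method, due
to Sepp\"al\"ainen~\cite{sep97}, Basdevant, Enriquez, Gerin and
Gou\'er\'e~\cite{begg16}, and Gerin~\cite{gerin23}.
From this literature we take both the idea of bounding a longest path by two
boundary terms and the idea of locating a maximizer by varying the density of
sources.
Those works treat independent points and rely on a stationary process, whereas
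the matches between two words are dependent.
Our contribution is to replace stationarity by an identity
(Lemma~\ref{l:switch}) that holds for every nondecreasing integer function, and
hence applies to every word $\mu$.
The switching in its proof is of a familiar kind; compare Ta-Shma's proof of
the isolation lemma~\cite{tashma15}.
The concatenation of short words in Section~\ref{s:lower} is as
in~\cite{klm05}.

\section{Statement of Results}\label{s:results}

All words are over the alphabet $\{1,\ldots,k\}$, where $k\ge2$.
The $i$th letter of $\mu$ is $\mu_i$, and $\mu[i]=\mu_1\cdots\mu_i$ is its
prefix of length $i$.
A \emph{random word} has independent uniformly distributed letters.
We write $L_{n,k}=L(\mu,\nu)$ for two independent random words $\mu,\nu$ of
length $n$.

\begin{theorem}[Kiwi, Loebl and Matou\v{s}ek]\label{t:main}
Given $\eps>0$, there are positive constants $k_0$, $C$ and $c$ with the
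following property. Whenever $k>k_0$ and $n/\sqrt k>C$,
\[
(1-\eps)\frac{2n}{\sqrt k}\le\Ex{L_{n,k}}\le(1+\eps)\frac{2n}{\sqrt k}
\qquad\text{and}\qquad
\Prob{\left|L_{n,k}-\frac{2n}{\sqrt k}\right|\ge\eps\frac{2n}{\sqrt k}}
\le e^{-cn/\sqrt k}.
\]
\end{theorem}

Our upper bound requires neither $k$ nor $n$ to be large. This accounts for the
last assertion of the corollary, which we have not seen elsewhere.

\begin{corollary}\label{c:gamma}
The constants $\gamma_k=\lim_{n\to\infty}\Ex{L_{n,k}}/n$ satisfy
$\gamma_k\sqrt k\to2$ as $k\to\infty$.
Moreover, $\gamma_k\le 2/\sqrt k-1/k$ for every $k$.
\end{corollary}

\section{Tools}\label{s:tools}

Throughout, $x_1,\ldots,x_r$ are independent bits, each equal to $1$ with
probability $p\in(0,1)$, and independent of all words under consideration.
We put $S_i=x_1+\cdots+x_i$ and $S_0=0$.

Besides Markov's inequality, we use two standard estimates.
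By Chernoff's bound \cite[Theorem~2.1]{jlr00}, a binomial random variable $X$
with $\Ex{X}\le u$ satisfies
\begin{equation}\label{e:chernoff}
\Prob{|X-\Ex{X}|\ge\eta u}\le 2e^{-\eta^2u/3}\qquad(0<\eta\le1).
\end{equation}
By Kolmogorov's maximal inequality \cite[Section~2.5]{durrett},
\begin{equation}\label{e:kolm}
\Prob{\max_{0\le i\le r}|S_i-pi|\ge z}\le\frac{pr}{z^2}\qquad(z>0).
\end{equation}

Both bounds in Theorem~\ref{t:main} come from the following identity.

\begin{lemma}\label{l:switch}
Fix a nondecreasing function $f\colon\{0,\ldots,r\}\to\mathbb Z$, and let
$g(i)=f(i)-S_i$ and $M=\max_{0\le i\le r}g(i)$.
Call $i\in\{1,\ldots,r\}$ \emph{critical} if $g(i-1)=M$ and $x_i=0$, and let
$N$ be the number of critical positions. Then, for every integer $m$,
\[
\Ex{N\cdot\mathbf 1_{\{M=m\}}}=\frac{1-p}{p}\cdot\Prob{M=m,\ g(r)<m}.
\]
\end{lemma}

\begin{proof}
For $1\le i\le r$, let $A_i$ be the event that $M=m$ and $i$ is critical.
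Let $B_i$ be the event that $M=m$ and $i-1$ is the last point at which $g$
attains its maximum.
We claim that switching $x_i$ from $0$ to $1$ is a bijection from $A_i$ to
$B_i$.

The switch lowers $g(i),\ldots,g(r)$ by one and leaves the earlier values
unchanged, so it maps $A_i$ into $B_i$.
Conversely, on $B_i$ we have $g(i)<g(i-1)$, which forces $x_i=1$ because $f$ is
nondecreasing.
Switching $x_i$ to $0$ raises $g(i),\ldots,g(r)$ by one, to values at most $m$,
and so the result lies in $A_i$.

Hence $\Prob{A_i}=\frac{1-p}{p}\Prob{B_i}$.
Now sum over $i$, noting that the $B_i$ partition the event
$\{M=m,\ g(r)<m\}$.
\end{proof}

\section{Charged prefixes}\label{s:charged}

In this section we apply Lemma~\ref{l:switch} to words.
The maximum $M$ turns out to be comparable to a binomial random variable.

\begin{prop}\label{p:bin}
Let $1/k\le p<1$ and $q=(1-p)/(pk)$.
Let $\mu$ be a fixed word of length $r$, let $\nu$ be a random word of length
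$s$, and put
\[
M=\max_{0\le i\le r}\bigl(L(\mu[i],\nu)-S_i\bigr).
\]
\begin{enumerate}
\item[\rm(i)] $M$ is stochastically dominated by $\Bin(s,q)$.
\item[\rm(ii)] If the letters of $\mu$ are distinct, then
$\Ex{M}\ge qs\cdot\Prob{L(\mu,\nu)<S_r}$.
\end{enumerate}
\end{prop}

\begin{proof}
We reveal $\nu$ one letter at a time.
For $0\le t\le s$, let $f_t(i)=L(\mu[i],\nu[t])$, and define $g_t$, $M_t$ and
$N_t$ from $f_t$ as in Lemma~\ref{l:switch}. Thus $M_0=0$ and $M_s=M$.

A common subsequence of $\mu[j]$ and $\nu[t+1]$ either omits the last letter of
$\nu[t+1]$ or matches it with some $\mu_i$, $i\le j$.
So $f_{t+1}(j)$ is the largest of $f_t(j)$ and the numbers $f_t(i-1)+1$ with
$i\le j$ and $\mu_i=\nu_{t+1}$.
Subtract $S_j$ and maximize over $j$.
For a given $i$ the best choice is $j=i$, and therefore
\[
M_{t+1}=\max\Bigl(\{M_t\}\cup\{g_t(i-1)+1-x_i:\ \mu_i=\nu_{t+1}\}\Bigr).
\]
In other words, $M_{t+1}=M_t+1$ if $\nu_{t+1}$ occurs in $\mu$ at a position
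that is critical for $f_t$, and $M_{t+1}=M_t$ otherwise.

Given $\nu[t]$ and the bits $x_i$, an increase thus has probability at most
$N_t/k$, and exactly $N_t/k$ if the letters of $\mu$ are distinct.
Applying Lemma~\ref{l:switch} for each value of $\nu[t]$ and averaging, we get
\begin{equation}\label{e:step}
\Prob{M_t=m,\ M_{t+1}=m+1}\le q\cdot\Prob{M_t=m,\ g_t(r)<m},
\end{equation}
with equality if the letters of $\mu$ are distinct.

It follows that
\[
\Prob{M_{t+1}>m}\le\Prob{M_t>m}+q\,\Prob{M_t=m}
=(1-q)\,\Prob{M_t>m}+q\,\Prob{M_t>m-1}.
\]
The tails of $\Bin(t,q)$ satisfy this recurrence with equality.
Since $0<q<1$, induction on $t$ gives~(i).

For (ii), we sum the equality in (\ref{e:step}) over $m$ and use $M_t\ge0$ and
$g_t(r)\le L(\mu,\nu)-S_r$:
\[
\Ex{M_{t+1}-M_t}=q\cdot\Prob{g_t(r)<M_t}\ge q\cdot\Prob{L(\mu,\nu)<S_r}.
\]
Summing over $t=0,\ldots,s-1$ finishes the proof.
\end{proof}

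The upper bound in Theorem~\ref{t:main} needs only part~(i), and
Section~\ref{s:upper} can be read at this point.

\section{Short words}\label{s:short}

Here we obtain the lower bound for words whose length is large compared to
$\sqrt k$ and small compared to $k$. No rate of convergence will be needed.

\begin{prop}\label{p:short}
For every $\delta\in(0,1)$ there is $D\ge6$ such that the following holds
whenever $D\sqrt k\le s\le k/D$.
If $\mu$ is a fixed word with at least $(1+\delta)^2s$ different letters and
$\nu$ is a random word of length $s$, then
\[
\Prob{L(\mu,\nu)\ge(1-\delta)\frac{2s}{\sqrt k}}\ge1-\delta .
\]
\end{prop}

The plan is to show that for $p=1/\sqrt k$, the maximum $M$ is about
$s/\sqrt k$ and is attained by a prefix of length about $s$.
Such a prefix has charge about $s/\sqrt k$, and the two contributions add up
to $2s/\sqrt k$.

\begin{proof}
Put $u=s/\sqrt k$, $r=6s\le k$ and $\eta=\delta^2/2$.
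For $0\le i\le r$ let $f(i)=L(12\cdots i,\nu)$.
After renaming the letters, we may assume that $12\cdots i$ is a subsequence of
$\mu$ for all $i\le(1+\delta)^2s$.
So it suffices to find, with probability at least $1-\delta$, some
$i\le(1+\delta)^2s$ with $f(i)\ge2(1-\delta)u$.

All limits below are taken as $D\to\infty$ with $\delta$ fixed, uniformly over
the admissible $k$ and $s$. Both $u$ and $k$ then tend to infinity.
We write \emph{whp} for ``with probability tending to $1$''.

For a constant $\lambda>0$, define
\[
\Phi(\lambda)=\max_{0\le i\le r}\left(\frac{f(i)}{u}-\lambda\,\frac is\right).
\]
Let $M(\lambda)$ be the variable $M$ of Proposition~\ref{p:bin} for the word
$12\cdots r$ and $p=\lambda/\sqrt k$.
For this $p$ we have $qs=(1-p)u/\lambda$, $\,pi/u=\lambda i/s$ and
$pr=6\lambda u$. By (\ref{e:kolm}),
\begin{equation}\label{e:approx}
\left|\Phi(\lambda)-\frac{M(\lambda)}u\right|
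\le\frac1u\max_{0\le i\le r}|S_i-pi|\ \longrightarrow\ 0
\quad\text{in probability}.
\end{equation}
Together with Proposition~\ref{p:bin}(i) and (\ref{e:chernoff}), this shows
that for each fixed $\lambda>0$,
\begin{equation}\label{e:phi-up}
\Phi(\lambda)\le1/\lambda+\eta\quad\text{whp}.
\end{equation}

\heading{The value of the maximum.}
Taking $\lambda=1/2$ in (\ref{e:phi-up}) and looking at $i=r$, we see that
$f(r)\le(5+\eta)u<5.5u$ whp.
Now let $\lambda=1$. Then $S_r$ has mean $6u$, so $f(r)<S_r$ whp, and
Proposition~\ref{p:bin}(ii) gives $\Ex{M(1)}\ge(1-o(1))u$.
By Proposition~\ref{p:bin}(i), we can couple $M(1)$ with a binomial variable
$Y\ge M(1)$ of mean $(1-p)u=(1-o(1))u$.
The nonnegative variable $Y-M(1)$ has mean $o(u)$.
So $M(1)/u\to1$ in probability, by Markov's inequality and (\ref{e:chernoff}).
By (\ref{e:approx}),
\begin{equation}\label{e:phi-low}
\Phi(1)\ge1-\eta\quad\text{whp}.
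\end{equation}

\heading{The position of the maximum.}
Let $i$ attain the maximum defining $\Phi(1)$, and write $a=i/s$ and
$b=f(i)/u$.
By (\ref{e:phi-low}), and by (\ref{e:phi-up}) with $\lambda=1/(1\pm\delta)$,
whp we have
\[
a+1-\eta\ \le\ b\ \le\ \frac{a}{1\pm\delta}+(1\pm\delta)+\eta
\]
for both choices of the sign.
Compare the outer terms, recalling that $2\eta=\delta^2$.
The plus sign gives $a\delta/(1+\delta)\le\delta+\delta^2$, and the minus sign
gives $a\delta/(1-\delta)\ge\delta-\delta^2$. Hence
\[
(1-\delta)^2\le a\le(1+\delta)^2
\qquad\text{and}\qquad
b\ge(1-\delta)^2+1-\eta\ge2(1-\delta),
\]
so $i$ is as required.
\end{proof}

\section{The lower bound in Theorem~\ref{t:main}}\label{s:lower}

From now on we assume, as we may, that $\eps<1$.
Let $\delta=\eps/10$, take $D$ from Proposition~\ref{p:short}, and set
\[
s=\lceil D\sqrt k\,\rceil,\qquad \ell=\lceil(1+4\delta)s\rceil .
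\]
For large $k$ we have $s\le k/D$ and $\ell\le(1+5\delta)s\le3D\sqrt k$.

Call a pair of words of length $\ell$ \emph{good} if they have a common
subsequence of length at least $(1-\delta)2s/\sqrt k$.
In a random word of length $\ell$, the expected number of positions that repeat
an earlier letter is at most $\ell^2/(2k)\le5D^2$.
For large $k$, Markov's inequality shows that with probability at least
$1-\delta$ there are at most $\delta s$ such positions.
The word then has at least $(1+3\delta)s\ge(1+\delta)^2s$ different letters.
By Proposition~\ref{p:short}, a pair of independent random words of length
$\ell$ is therefore good with probability at least $1-2\delta$.

Let $n\ge3D\sqrt k/\delta$, so that
$h=\lfloor n/\ell\rfloor\ge(1-\delta)n/\ell$.
Cut the first $h\ell$ letters of each of our two random words into $h$ blocks
of length $\ell$, and let $X$ count the $j$ for which the two $j$th blocks form
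a good pair.
Then $X$ is binomial and $(1-2\delta)h\le\Ex{X}\le h$.
Concatenating common subsequences of the good pairs, we obtain
\[
L_{n,k}\ \ge\ X\cdot(1-\delta)\frac{2s}{\sqrt k}
\ \ge\ \frac Xh\cdot\frac{(1-\delta)^2}{1+5\delta}\cdot\frac{2n}{\sqrt k}
\ \ge\ \frac Xh\cdot(1-7\delta)\frac{2n}{\sqrt k}.
\]
Thus $\Ex{L_{n,k}}\ge(1-\eps)2n/\sqrt k$, and by (\ref{e:chernoff}),
\begin{equation}\label{e:lowtail}
\Prob{L_{n,k}\le(1-\eps)\frac{2n}{\sqrt k}}
\le\Prob{X\le(1-3\delta)h}\le2e^{-\delta^2h/3}
\le2\exp\left(-\frac{\delta^2}{10D}\cdot\frac n{\sqrt k}\right).
\end{equation}

\section{The upper bound in Theorem~\ref{t:main}}\label{s:upper}

Let $n\ge1$ and $k\ge2$ be arbitrary, and put $u=n/\sqrt k$.
Fix any word $\mu$ of length $n$, and apply Proposition~\ref{p:bin}(i) with
$r=s=n$ and $p=1/\sqrt k$.
The term $i=n$ in the definition of $M$ shows that
\[
L(\mu,\nu)\le S_n+M .
\]
Here $S_n$ is binomial with mean $u$, and $M$ is dominated by a binomial
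variable with mean $qn=u-n/k$.
Taking expectations, and applying (\ref{e:chernoff}) to each of the two
binomial variables, we get
\begin{equation}\label{e:upper}
\Ex{L(\mu,\nu)}\le\frac{2n}{\sqrt k}-\frac nk,
\qquad
\Prob{L(\mu,\nu)\ge(1+\eps)\frac{2n}{\sqrt k}}
\le4\exp\left(-\frac{\eps^2}{3}\cdot\frac n{\sqrt k}\right).
\end{equation}
By averaging over $\mu$, the same bounds hold for $L_{n,k}$.

\heading{Proof of Theorem~\ref{t:main}.}
Choose $k_0$ so that Section~\ref{s:lower} applies for $k>k_0$, and let
$c=\delta^2/(20D)$ and $C=\max\{3D/\delta,\ (\ln6)/c\}$.
Both bounds on the expectation have been proved.
The probabilities in (\ref{e:lowtail}) and (\ref{e:upper}) add up to at most
$6e^{-2cn/\sqrt k}$, which is at most $e^{-cn/\sqrt k}$ for $n/\sqrt k>C$.
\qed

\heading{Proof of Corollary~\ref{c:gamma}.}
By concatenation, $\Ex{L_{n,k}}$ is superadditive in $n$, so $\gamma_k$ exists.
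Let $n\to\infty$ in Theorem~\ref{t:main} and in (\ref{e:upper}).
\qed

\section{Extensions}\label{s:ext}

The bounds (\ref{e:upper}) were proved for every fixed word $\mu$.
In this generality, the bound on the expectation is nearly tight.
Indeed, for the periodic word $\mu=12\cdots k\,12\cdots k\cdots$, Bukh and
Cox~\cite{bc22} showed that
\[
\lim_{n\to\infty}\frac{\Ex{L(\mu,\nu)}}{n}
=\min_{t=1,2,\ldots}\frac{k+t^2}{k(t+1)},
\]
and this is at least $2/\sqrt k-2/k$.

Kiwi, Loebl and Matou\v{s}ek also state an analogue of Theorem~\ref{t:main}
for independent matches, the model studied in \cite{sep97,begg16}.
It follows in the same way.

\begin{theorem}
Let $A$ and $B$ be ordered sets of size $n$, and join each pair in $A\times B$
independently with probability $1/k$, where $k\ge2$ is real.
Then Theorem~\ref{t:main} holds with $L_{n,k}$ replaced by the largest size of
a noncrossing matching in this graph.
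\end{theorem}

\begin{proof}
In Proposition~\ref{p:bin}, take $|A|=r$ and $|B|=s$, and let $f_t(i)$ be the
largest size of a noncrossing matching between the first $i$ vertices of $A$
and the first $t$ vertices of $B$.
As before, $M_t$ increases exactly when vertex $t+1$ of $B$ is joined to a
critical position.
The conditional probability of this is $1-(1-1/k)^{N_t}$, which lies between
$(1-r/k)N_t/k$ and $N_t/k$.
So part~(i) is unchanged, and part~(ii) holds with an extra factor $1-r/k$.
In the proof of Proposition~\ref{p:short} this factor is at least
$1-6/D=1-o(1)$.
Hence that proposition holds with the hypothesis on $\mu$ replaced by
$|A|\ge(1+\delta)^2s$.
Sections~\ref{s:lower} and~\ref{s:upper} now apply, with the count of repeated
letters omitted.
\end{proof}

\end{document}
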